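\documentclass[leqno]{amsart}
\usepackage{amsmath,amssymb,a4wide}

\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\PP}{\mathbb P}
\newcommand{\cX}{\mathcal X}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cS}{\mathcal S}
\newcommand{\cW}{\mathcal W}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\bV}{\overline V}
\DeclareMathOperator{\Uni}{Uni}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\dinv}{dinv}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\ides}{ides}
\DeclareMathOperator{\IC}{IC}
\DeclareMathOperator{\im}{im}
\newenvironment{stmt}[1]{\par\medskip\noindent{\bf #1}\par\nobreak\itshape}{\par\medskip}
\newcommand{\topic}[1]{\par\bigskip\centerline{\it #1}\nobreak\medskip}

\title{A PROOF OF THE UNIMODALITY CONJECTURE FOR SCHEDULE POLYNOMIALS}
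\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Schedule polynomials enumerate parking functions with prescribed diagonal cars. When two cars lie on the main diagonal, Garsia, Hicks and Xin proved that these polynomials satisfy a functional equation. They conjectured that their coordinates in a certain basis of solutions are unimodal and have nonnegative coefficients. We prove a stronger statement, for a basis which cannot be improved because its members are themselves schedule polynomials up to scalars. We also extend the conjecture to any number of cars on the main diagonal, using a basis of Kazhdan--Lusztig type, and prove this extension. The dual basis $\{B_\mu\}$ consists of symmetric functions, and we show that $\nabla B_\mu$ is Schur positive. This refines the Schur positivity of the Compositional Shuffle Theorem. The paper closes with some open problems.
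\end{abstract}

\maketitle

\section{Introduction}

We use plethystic notation and write $[k]=1+q+\cdots+q^{k-1}$, with $[0]=0$. A \emph{domino} is a pair $(c,a)$ made of a \emph{car} $c\ge1$ and a \emph{diagonal} $a\ge0$. A \emph{parking function} $PF$ of size $n$ is a sequence of dominoes $(c_1,a_1),\dots,(c_n,a_n)$ such that $a_1=0$ and, for each $i<n$, either $a_{i+1}\le a_i$, or $a_{i+1}=a_i+1$ and $c_{i+1}>c_i$. Cars may repeat. Put $\area(PF)=\sum a_i$ and
\[
\dinv(PF)=\#\{i<j:\ a_i=a_j,\ c_i<c_j\}+\#\{i<j:\ a_i=a_j+1,\ c_i>c_j\}.
\]
If we cut $PF$ in front of each domino of diagonal $0$, the lengths of the pieces form a composition $p(PF)$.

Haglund, Morse and Zabrocki \cite{HMZ} introduced the operators
\[
C_aF[X]=(-1/q)^{a-1}F\big[X-\tfrac{1-1/q}{z}\big]\sum_{k\ge0}z^kh_k[X]\,\Big|_{z^a}
\]
and proved that
\[
q(C_bC_a+C_{a-1}C_{b+1})=C_aC_b+C_{b+1}C_{a-1}. \tag{1.1}
\]
For a composition $p=(p_1,\dots,p_r)$ write $C_p=C_{p_1}\cdots C_{p_r}1$. These functions span the symmetric functions. Let $\nabla$ be the operator that multiplies the modified Macdonald polynomial $\widetilde H_\mu$ by $t^{n(\mu)}q^{n(\mu')}$. The Compositional Shuffle Theorem of Carlsson and Mellit \cite{CM} states that
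\[
\nabla C_p=\sum_{p(PF)=p}t^{\area(PF)}q^{\dinv(PF)}x_{c_1}\cdots x_{c_n}. \tag{1.2}
\]
So the sums in 1.2 satisfy the relations 1.1. Garsia, Hicks and Xin \cite{GHX} showed that they still do when the cars in each diagonal are prescribed. We recall their result, allowing any number of cars on diagonal $0$.

\begin{stmt}{Definition 1.1}
A schedule of length $n$ with $r$ roots is an integer sequence $W=(w_1,\dots,w_n)$ with $w_i=i-1$ for $i\le r$ and $0\le w_i\le w_{i-1}+1$ for $i>r$. The letters $1,\dots,r$ are the roots. The letter $i$ acts on $i-1,\dots,i-w_i$. Let $h(j)$ be the largest $i$ with $i-w_i\le j$, so that $i$ acts on $j$ exactly when $j<i\le h(j)$.

A permutation $u=u_1\cdots u_n$ is admissible if $u_1$ is a root and $u_{i+1}\le h(u_i)$ for all $i<n$. Cutting $u$ in front of each root gives a composition $p(u)$ with $r$ parts. Let $\inv(u)$ be the number of pairs $i<j$ such that $u_i$ acts on $u_j$. With $y^p=y_1^{p_1}\cdots y_r^{p_r}$, set
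\[
Q_W(y;q)=\sum_{u\text{ admissible}}q^{\inv(u)}y^{p(u)},\qquad\qquad d(W)=w_1+\cdots+w_n-(n-r).
\]
\end{stmt}

Let $M$ be a multiset of $n$ dominoes, $r$ of them on diagonal $0$. Number the dominoes by increasing diagonal, and within a diagonal by weakly decreasing car. Let each act on the earlier dominoes of its own diagonal and on the dominoes of the preceding diagonal that have a smaller car. This defines a schedule $W(M)$. When the dominoes are distinct, its admissible permutations are the parking functions made from $M$, and $\inv=\dinv$.

Consider polynomials $Q=\sum_pA_py^p$, where $p$ runs over the compositions of $n$ with $r$ parts. Adapting a term from \cite{GHX}, we call $Q$ \emph{tame} if, in any two adjacent positions,
\[
q(A_{\dots b,a\dots}+A_{\dots a-1,b+1\dots})=A_{\dots a,b\dots}+A_{\dots b+1,a-1\dots}\qquad(a>b\ge1). \tag{1.3}
\]
For $r=2$ we always put $y=(1,x)$ and $\ell=\lfloor n/2\rfloor$. Then $Q_W$ is the polynomial attached in \cite{GHX} to $(w_3,\dots,w_n)$, and it is zero if one of these entries is zero. The main theorem of \cite{GHX} is the Functional Equation conjectured by Hicks \cite{Hi}. It says that $Q_W$ is tame. Equivalently \cite[Theorem 4.4]{GHX}, we have $Q_W=\sum_{j=1}^\ell\alpha_j(q)E_j$, where
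\[
E_j=\sum_{b=1}^j\big(q^{2j-b}x^b+q^{b-1}x^{n-b}\big)\quad(j<\ell),\qquad\qquad E_\ell=\sum_{b=1}^{n-1}q^{n-1-b}x^b. \tag{1.4}
\]
That paper ends by proposing the following sharpening.

\begin{stmt}{Conjecture {\rm(\cite[Conjecture IV]{GHX})}}
Each $\alpha_j(q)$ lies in $\N[q]$ and is unimodal.
\end{stmt}

Let $\Uni(d)$ be the set of unimodal $f\in\N[q]$ with $f(q)=q^df(1/q)$. These are the sums of polynomials $q^i[d+1-2i]$ with $0\le i\le d/2$, and $\Uni(d)\Uni(e)\subseteq\Uni(d+e)$. For $0\le j\le n-2$ put
\[
L_j=\sum_{b=1}^j[j+1-b]\big(q^jx^b+q^{b-1}x^{n-b}\big). \tag{1.5}
\]

\begin{stmt}{Theorem 1.1}
For every schedule $W$ of length $n\ge3$ with two roots,
\[
Q_W=\beta_1L_1+\cdots+\beta_{\ell-1}L_{\ell-1}+\beta_\ell E_\ell ,
\]
where $\beta_j\in\Uni(d(W)-2j+1)$ for $j<\ell$ and $\beta_\ell\in\Uni(d(W)-n+2)$. Conversely, each of $L_1,\dots,L_{\ell-1},E_\ell$ is a schedule polynomial divided by a product of $q$-integers.
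\end{stmt}

For $j<\ell$ we have $L_j=\sum_{i\le j}q^{j-i}E_i$. Therefore
\[
\alpha_\ell=\beta_\ell,\qquad\qquad\alpha_i=\sum_{j=i}^{\ell-1}q^{j-i}\beta_j\quad(i<\ell). \tag{1.6}
\]
Since $q\in\Uni(2)$, the Conjecture follows. Moreover, the differences $\alpha_j-q\alpha_{j+1}=\beta_j$, for $j\le\ell-2$, are also nonnegative and unimodal. For example, $W=(0,1,2,2,2,2)$ gives
\[
Q_W=(2q+4q^2+2q^3)L_1+q\,L_2+(1+q)E_3 .
\]
The converse part shows that the theorem is sharp. For each real $q>0$, the convex cone spanned by the schedule polynomials is exactly the simplicial cone on $L_1,\dots,L_{\ell-1},E_\ell$.

Our second theorem removes the restriction $r=2$. Let $\mathcal P$ be the set of partitions of $n$ with exactly $r$ parts, ordered by dominance. For $\lambda\in\mathcal P$ let $\lambda^\circ=(\lambda_r,\dots,\lambda_1)$, and put
\[
\kappa(\lambda)=\sum_i(i-1)(\lambda_i-1),\qquad\qquad d(\lambda)=\sum_k(\lambda'_k-1)\lambda'_{k+1}.
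\]

\begin{stmt}{Theorem 1.2}
For each $\mu\in\mathcal P$ there is a unique tame polynomial $E_\mu$ such that
\begin{enumerate}
\item[(a)] $E_\mu(y_r,\dots,y_1;q)=q^{d(\mu)}E_\mu(y_1,\dots,y_r;1/q)$;
\item[(b)] the coefficient of $y^{\lambda^\circ}$ in $E_\mu$ is $q^{\kappa(\lambda)}P_{\lambda\mu}(q)$, where $P_{\mu\mu}=1$, $P_{\lambda\mu}=0$ unless $\lambda\ge\mu$, and $P_{\lambda\mu}$ is a polynomial of degree less than $(d(\mu)-d(\lambda))/2$ for $\lambda>\mu$.
\end{enumerate}
The $E_\mu$ have coefficients in $\N[q]$ and form a basis of the tame polynomials. For every schedule $W$ of length $n$ with $r$ roots,
\[
Q_W=\sum_{\mu\in\mathcal P}\alpha^W_\mu(q)\,E_\mu\qquad\text{with}\qquad\alpha^W_\mu\in\Uni\big(d(W)-d(\mu)\big).
\]
\end{stmt}

For $r=2$ we have $d((n-j,j))=\min(2j-1,n-2)$, and $E_j$ satisfies (a) and (b) with $P_{\lambda\mu}=1$ for all $\lambda\ge\mu$. Hence $E_{(n-j,j)}=E_j$.

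By 1.1 the polynomial $\sum_pC_py^p$ is tame. We may thus define symmetric functions $B_\mu$ by
\[
\sum_pC_p\,y^p=\sum_{\mu\in\mathcal P}B_\mu\,E_\mu(y;q). \tag{1.7}
\]
As $n$ and $r$ vary, the $B_\mu$ form a basis, and every $C_p$ is an $\N[q]$-combination of them.

\begin{stmt}{Theorem 1.3}
The following symmetric functions have all their Schur coefficients in $\N[q,t]$:
\begin{enumerate}
\item[(a)] $\nabla B_\mu$, for every partition $\mu$;
\item[(b)] $(-1)^{a+b-1}\nabla(s_{a,b}-s_{a-1,b+1})$, for $b\ge2$ and $a\ge b+2$.
\end{enumerate}
\end{stmt}

Several related results are known. The Schur positivity of $\nabla C_p$ follows from 1.2 and \cite{GH}. That of $\pm\nabla s_\lambda$ follows from the Loehr--Warrington formula proved in \cite{BHMPS}, which settles Conjecture III of \cite{GHX}. Theorem 1.3 strengthens the first result, and the second for two rows of length at least $2$. Other families are treated in \cite{QZ,GKQZ}. Kim and Oh \cite{KO} derive the Loehr--Warrington formula combinatorially from 1.2. Their method should also give $\alpha_j\in\N[q]$ for $r=2$, so we claim no priority for that part of the Conjecture. We know of no earlier proof of the unimodality, or of the three theorems above. The passage from $\alpha_j$ to $\beta_j$ resembles the passage from Schur to elementary coefficients of chromatic quasisymmetric functions \cite{SW}. There, positivity was recently announced in \cite{OA}, without unimodality. We do not use that work.

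Our proofs are geometric, and several of their ideas are borrowed. Carlsson and Oblomkov \cite{CO} related schedules to Hessenberg varieties. Pavings of Hessenberg varieties are due to Tymoczko \cite{Ty}, and Precup and Sommers \cite{PS} studied families of them by the decomposition theorem. Abreu and Nigro \cite{AN} applied that theorem to the map that retains one subspace of a flag. The sheaves behind the $E_\mu$ come from Lusztig's canonical basis for the Kronecker quiver \cite{Lu}. The link between relations such as 1.1 and vector bundles on $\PP^1$ goes back to Kapranov \cite{Ka}.

Section 2 realizes $Q_W$ as a list of Poincar\'e polynomials. Section 3 proves Theorems 1.2 and 1.1, in that order. Section 4 returns to parking functions, proves Theorem 1.3, and lists what we leave open.

\section{Auxiliary results}

Throughout, $m=n-r$.

\topic{The block formula and the complementation identity}

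Let $S=(S_1,\dots,S_r)$ be an ordered set partition of $\{1,\dots,n\}$ with one root in each block. Let $a_i(S)$ be the number of letters in the block of $i$ on which $i$ acts. Let $e(S)$ be the number of pairs in which a letter acts on a letter of a later block. For $r=2$, formulas 2.1 and 2.2 below are contained in Theorems 1.2 and 2.2 of \cite{GHX}.

\begin{stmt}{Proposition 2.1}
Every $Q_W$ is tame, and
\begin{gather*}
Q_W=\sum_Sq^{e(S)}\prod_{i>r}[a_i(S)]\ y_1^{|S_1|}\cdots y_r^{|S_r|}, \tag{2.1}\\
Q_W(y_r,\dots,y_1;q)=q^{d(W)}Q_W(y_1,\dots,y_r;1/q). \tag{2.2}
\end{gather*}
\end{stmt}

\begin{proof}
Since $h(j)\ge r$, a root may follow any letter. So an admissible permutation amounts to a partition $S$ together with an admissible ordering of each block that begins with its root. Pairs from different blocks contribute $e(S)$ to $\inv$. Deleting the largest letter $i>r$ from an admissible ordering of a block leaves an admissible ordering. Conversely, $i$ can be inserted immediately after any of the $a_i(S)$ letters on which it acts, and nowhere else. These choices create $0,1,\dots,a_i(S)-1$ inversions. This proves 2.1.

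If $S'$ is $S$ with its blocks in reverse order, then $e(S)+e(S')+\sum_{i>r}a_i(S)=\sum_iw_i$. Replacing $q$ by $1/q$ multiplies $[a]$ by $q^{1-a}$. These two facts give 2.2.

Finally, fix all the blocks except $S_k$ and $S_{k+1}$. The relation ``acts on'', restricted to $S_k\cup S_{k+1}$, is that of a schedule with two roots. The corresponding terms of 2.1 add up to the polynomial of this schedule in $y_k,y_{k+1}$, times a factor free of these variables. So 1.3 follows from the main theorem of \cite{GHX}.
\end{proof}

\begin{stmt}{Proposition 2.2}
A tame polynomial is determined by its coefficients $A_{\lambda^\circ}$, $\lambda\in\mathcal P$.
\end{stmt}

\begin{proof}
If $p$ has adjacent parts $a>b$, then 1.3 expresses $A_p$ through lexicographically smaller compositions. For $a=b+1$ it reads $A_{\dots b+1,b\dots}=qA_{\dots b,b+1\dots}$.
\end{proof}

\topic{The extremal schedules}

Write $k_+=\max(k,0)$.

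\begin{stmt}{Proposition 2.3}
Let $r=2$ and $1\le j\le m$. The schedule $(0,1,\dots,j+1,1,\dots,1)$ of length $n$ has polynomial $[2]\,[j-1]!\,L_j$, and $L_m=[m]E_\ell$. Moreover
\begin{align*}
L_j\big|_{x^{n-b}}&=q^{b-1}\big[(j+1-b)_++(j+1-n+b)_+\big] &&(1\le b\le\ell), \tag{2.3}\\
L_j&=[2j-m]\,E_\ell+q^{2j-m}L_{m-j} &&(j\ge\ell). \tag{2.4}
\end{align*}
\end{stmt}

\begin{proof}
Both 2.3 and $L_m=[m]E_\ell$ follow from 1.5 and the rule $[a]+q^a[b]=[a+b]$.

Suppose that $(0,1,\dots,j)$ has polynomial $[2][j-1]!\sum_{b=1}^jq^{j-b}x^b$, as it does for $j=1$. In 2.1, take a partition of these $j+1$ letters with $|S_2|=b$. The letter $j+2$ contributes $q^b[j+1-b]$ if it joins $S_1$, and $[b]$ if it joins $S_2$. Each later letter must join the block of its predecessor, and contributes $1$. The total is $[2][j-1]!\,L_j$. The case $n=j+2$, combined with $L_m=[m]E_\ell$, gives our supposition for $j+1$.

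In particular every $L_j$ is tame. For $j\ge\ell$, the integer in brackets in 2.3 equals $(2j-m)+(m-j+1-b)_+$. So 2.4 follows from 2.3 and Proposition 2.2.
\end{proof}

\topic{Controllable maps and their flags}

Let $V=\C^n$, let $R\subseteq V$ have dimension $r$, and let $J:V\to\bV=V/R$ be the projection. The stabilizer $G$ of $R$ in $GL(V)$ acts on linear maps $T:V\to\bV$ by $T\mapsto\bar gTg^{-1}$. Put $R_1=R$ and $R_{k+1}=J^{-1}(TR_k)$. The map $T$ is \emph{controllable} if $R_n=V$. The controllable maps form an open set $\cX$. By Brunovsk\'y's theorem \cite{Br}, the $G$-orbits on $\cX$ are the sets
\[
\cX^\lambda=\{T:\ \dim R_k=\lambda'_1+\cdots+\lambda'_k\text{ for all }k\},\qquad\lambda\in\mathcal P.
\]
The stabilizer of $T$ is the group of units of an algebra, so it is connected. Hence $G$-equivariant sheaves are constant on orbits.

Let $Fl$ be the variety of complete flags $F$ in $V$ with $F_r=R$. For a schedule $W$ put
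\[
\cX_W=\{(T,F)\in\cX\times Fl:\ TF_j\subseteq JF_{h(j)}\text{ for all }j\}.
\]
The projection $\pi_W:\cX_W\to\cX$ is projective and $G$-equivariant. The variety $\cX_W$ is open in a vector bundle of rank $\sum_{i>r}(n-i+1+w_i)$ over $Fl$, and $\dim Fl=\binom r2+\binom m2$. So $\cX_W$ is either empty, or smooth and irreducible with
\[
\dim\cX_W=m^2+m+d(W). \tag{2.5}
\]

For a composition $p$ let $I=\{1,\ p_1+1,\ \dots,\ p_1+\cdots+p_{r-1}+1\}$. Fix a basis $v_1,\dots,v_n$ of $V$ such that the $v_i$ with $i\in I$ span $R$. Put $V_j=\langle v_1,\dots,v_j\rangle$ and $v_{n+1}=0$, and define
\[
Z_p=\{T:\ Tv_j\in J(v_{j+1}+V_j)\text{ for all }j\}.
\]
The matrix $(T_{ij})$ has rows $i\notin I$. On $Z_p$ we have $T_{i,i-1}=1$ and $T_{ij}=0$ for $j<i-1$, while the entries with $j\ge i$ are free.

\begin{stmt}{Proposition 2.4}
\begin{enumerate}
\item[(i)] $Z_p\subseteq\cX$. For $p=\lambda^\circ$, the affine space $Z_p$ lies in $\cX^\lambda$ and has dimension $\binom{m+1}2+\kappa(\lambda)$.
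\item[(ii)] $\pi_W^{-1}(Z_p)$ is paved by affine spaces. There is one, of dimension $\binom{m+1}2+\inv(u)$, for each admissible $u$ with $p(u)=p$.
\end{enumerate}
\end{stmt}

\begin{proof}
(i) Lift $T\in Z_p$ to an endomorphism $\widetilde T$ of $V$ by filling the rows $i\in I$ with zeros. Let $b_1,\dots,b_r$ be the $v_i$ with $i\in I$, in order. Then $R_e$ is spanned by the $\widetilde T^ib_k$ with $i<e$. The vectors $\widetilde T^ib_k$ with $i<p_k$ are unitriangularly related to $v_1,\dots,v_n$. They therefore form a basis, and $T$ is controllable.

The subspace $V_{p_1+\cdots+p_k}$ is $\widetilde T$-stable. If $p$ is weakly increasing, it follows that each $\widetilde T^ib_k$ with $i\ge p_k$ is a combination of members of this basis with exponent less than $p_k$. Thus $\dim R_e=\sum_k\min(e,p_k)$, and $T\in\cX^\lambda$. There are $\binom{m+1}2$ free entries with $j\notin I$, and $\sum_k(r-k)(p_k-1)=\kappa(\lambda)$ with $j\in I$.

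(ii) Let $N$ be the group of upper unitriangular matrices that preserve both $R$ and $\langle v_i:i\notin I\rangle$. It preserves $Z_p$, and its orbits on $Fl$ are the Schubert cells. Each cell contains one flag $F^u$ of the form $F^u_k=\langle v_i:u_i\le k\rangle$, where $u$ is a permutation whose roots occupy the positions $I$. The dimension of the cell is the number of pairs $i<j$ with $u_i>u_j$ and with $i,j$ both in $I$ or both outside $I$.

A subgroup of $N$ acts simply transitively on the cell. So the part of $\pi_W^{-1}(Z_p)$ above the cell is the product of the cell with
\[
\{T\in Z_p:\ T_{ij}=0\text{ whenever }u_i>h(u_j)\}.
\]
This set is nonempty exactly when $u_i\le h(u_{i-1})$ for all $i\notin I$, that is, when $u$ is admissible. It is then an affine space, with a coordinate for each pair $i\le j$ such that $i\notin I$ and $u_i\le h(u_j)$.

Now add the two dimensions. The pairs $i=j$ give $m$. For $i<j$, let $\epsilon=1$ if $u_j<u_i\le h(u_j)$, and $\epsilon=0$ otherwise. The pair gives $1+\epsilon$ if $i,j\notin I$, and gives $\epsilon$ in each of the other three cases. The sum is $\binom{m+1}2+\inv(u)$.
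\end{proof}

All our complexes are bounded and constructible, with complex coefficients, and all functors are derived. For a complex $\cK$ on $\cX$ define
\[
\ch\cK=q^{-\binom{m+1}2}\sum_p\sum_i\dim H^i_c(Z_p,\cK)\,q^{i/2}\,y^p .
\]
This is additive on direct sums, and $\ch\cK[-2]=q\ch\cK$. Proper base change and Proposition 2.4(ii) give
\[
\ch\pi_{W*}\C=Q_W. \tag{2.6}
\]
If the cohomology sheaves of $\cK$ are constant on orbits, then Proposition 2.4(i) gives
\[
\ch\cK\,\big|_{y^{\lambda^\circ}}=q^{\kappa(\lambda)}\sum_i\dim\mathcal H^i(\cK)_T\ q^{i/2}\qquad(T\in\cX^\lambda). \tag{2.7}
\]

For $\mu\in\mathcal P$ put $e_k=\mu'_1+\cdots+\mu'_k$. Let $W_\mu$ be the schedule with $h(j)=e_{k+1}$ for $e_{k-1}<j\le e_k$.

\begin{stmt}{Proposition 2.5}
The image of $\pi_{W_\mu}$ is the closure of $\cX^\mu$, and it meets $\cX^\lambda$ only if $\lambda\ge\mu$. The fibers over $\cX^\mu$ have Poincar\'e polynomial $\prod_k[\mu'_k]!$, and $\dim\cX^\mu=m^2+m+d(\mu)$.
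\end{stmt}

\begin{proof}
The conditions defining $\cX_{W_\mu}$ are $TF_{e_k}\subseteq JF_{e_{k+1}}$. They force $R_k\subseteq F_{e_k}$, so $T\in\cX^\lambda$ implies $\lambda\ge\mu$. Equality for all $k$ is an open condition, and it means $T\in\cX^\mu$. For such $T$ the fiber consists of all complete flags refining $(R_k)$, and has dimension $\sum_k\binom{\mu'_k}2$. The preimage of $\cX^\mu$ is thus open and nonempty, hence dense. The last claim follows from 2.5, since $d(W_\mu)=d(\mu)+\sum_k\binom{\mu'_k}2$.
\end{proof}

\topic{The decomposition theorem}

Call a finite dimensional graded space $\Gamma$ \emph{Lefschetz} if $\dim\Gamma^{-i}=\dim\Gamma^i\ge\dim\Gamma^{i+2}$ for $i\ge0$. These are the weight gradings of $\mathfrak{sl}_2$-modules, so sums and tensor products of Lefschetz spaces are Lefschetz.

By a \emph{simple sheaf} we mean a simple perverse sheaf of geometric origin \cite[6.2.4]{BBD}. The constant sheaf on a smooth irreducible variety, shifted by the dimension, is one. So is any constituent of a perverse cohomology sheaf of a direct or inverse image of a simple sheaf. We quote the decomposition and relative hard Lefschetz theorems together.

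\begin{stmt}{Theorem 2.1 {\rm(\cite[6.2.5, 6.2.10]{BBD})}}
If $f$ is a projective morphism and $\cS$ is a simple sheaf, then $f_*\cS$ is a finite direct sum of complexes $\Gamma\otimes\cS'$, with $\cS'$ a simple sheaf and $\Gamma$ a Lefschetz space.
\end{stmt}

Let $\IC_\mu$ be the intersection complex of the closure of $\cX^\mu$, shifted to be $\C$ in degree $0$ on $\cX^\mu$. If $f$ is a projective $G$-equivariant map from a smooth variety to $\cX$, then the cohomology sheaves of $f_*\C$ are constant on orbits. The same holds for its summands, so $f_*\C$ is a sum of shifts of the $\IC_\mu$.

\section{Proof of the unimodality theorems}

Theorem 1.2 comes from applying Theorem 2.1 to $\pi_W$. For Theorem 1.1 we apply it to the finer map that also remembers the hyperplane $F_{n-1}$.

\begin{proof}[Proof of Theorem 1.2]
Define $E_\mu=\ch\IC_\mu$. By Theorem 2.1, formula 2.5 and Proposition 2.5,
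\[
\pi_{W*}\C\cong\bigoplus_\mu\Gamma_\mu[d(\mu)-d(W)]\otimes\IC_\mu \tag{3.1}
\]
with each $\Gamma_\mu$ Lefschetz. From 2.6 we get
\[
Q_W=\sum_\mu\alpha_\mu^WE_\mu,\qquad\qquad\alpha^W_\mu=\sum_i\dim\Gamma^i_\mu\ q^{(i+d(W)-d(\mu))/2}. \tag{3.2}
\]
By 2.6 and 2.7 the fibers of $\pi_W$ have no odd cohomology. The space $\Gamma_\mu[d(\mu)-d(W)]$ is a summand of the cohomology of a fiber over $\cX^\mu$, so it lies in even nonnegative degrees. Hence $\alpha^W_\mu\in\Uni(d(W)-d(\mu))$.

For $W=W_\mu$, Proposition 2.5 turns 3.2 into
\[
Q_{W_\mu}=\prod_k[\mu'_k]!\ E_\mu+\sum_{\lambda>\mu}\alpha_\lambda^{W_\mu}E_\lambda. \tag{3.3}
\]
All coefficients here are nonnegative, and the product has constant term $1$. So $E_\mu$ has coefficients in $\N[q]$. Descending induction on $\mu$ in 3.3, using Proposition 2.1 and the symmetry of the $\alpha_\lambda^{W_\mu}$, shows that $E_\mu$ is tame and satisfies (a).

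On an orbit $\cX^\lambda\ne\cX^\mu$, the stalks of $\IC_\mu$ vanish unless $\lambda>\mu$, and they lie in degrees $i$ with $0\le i<\dim\cX^\mu-\dim\cX^\lambda=d(\mu)-d(\lambda)$. So (b) follows from 2.7. By (b) the $E_\mu$ are independent, and by Proposition 2.2 they are a basis.

Suppose $E'\ne E_\mu$ is tame and also satisfies (a) and (b). Write $E'-E_\mu=\sum c_\lambda E_\lambda$, and choose $\lambda$ minimal with $c_\lambda\neq0$. By (b), $c_\lambda$ is a polynomial of degree less than $(d(\mu)-d(\lambda))/2$. By (a), $c_\lambda(q)=q^{d(\mu)-d(\lambda)}c_\lambda(1/q)$. These two facts force $c_\lambda=0$, a contradiction.
\end{proof}

\noindent{\bf Remark 3.1}

Formula 3.2 and the first assertion of Proposition 2.3 do not rely on \cite{GHX}. For $r=2$, the former puts all the $Q_W$ in a space of dimension at most $\ell$, and the latter shows that this space is spanned by $E_1,\dots,E_\ell$. This is a new proof of the Functional Equation.

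\topic{Two roots: remembering a hyperplane}

For the rest of this section $r=2$ and $n\ge3$. Put $Y=\cX\times\PP(\bV^*)$. A point $(T,\phi)$ of $Y$ determines a hyperplane $\Pi=\ker(\phi J)$ containing $R$.

Let $z_0,z_1$ be homogeneous coordinates on $\PP^1$. For $T\in\cX^\lambda$ put $\cE=\cO(\lambda_1-1)\oplus\cO(\lambda_2-1)$. Then the pair $J^*,T^*:\bV^*\to V^*$ is isomorphic to the pair of multiplications
\[
z_0,\ z_1:\ H^0(\cE(-1))\longrightarrow H^0(\cE). \tag{3.4}
\]
Indeed, it is enough to check this for the point of $Z_{\lambda^\circ}$ whose free entries vanish, and there the dual bases correspond to the monomial bases.

For $0\le k\le m-1$ let
\[
Y_k=\big\{(T,[\phi_0,\dots,\phi_k])\in\cX\times\PP\big((\bV^*)^{k+1}\big):\ \phi_iT=\phi_{i+1}J\text{ for }0\le i<k\big\},
\]
with projection $\tau_k:Y_k\to\cX$. Thus $Y_0=Y$, and we put $Y_m=\emptyset$. In terms of 3.4, the equations say that $\phi_i=z_0^{k-i}z_1^i\psi$ for a nonzero $\psi\in H^0(\cE(-1-k))$. These spaces, and the maps $\iota_k$ below, are a linear algebra form of Drinfeld's compactification for $GL_2$; see \cite{BG}.

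In particular the $\phi_i$ are linearly independent. Given independent $\phi_i$, the equations cut out an affine space of maps $T$ of dimension $(m-k)n$. So $Y_k$ is smooth and irreducible, and
\[
\dim Y_k=(k+1)m-1+(m-k)n=m^2+m+2(m-k)-1. \tag{3.5}
\]
The fiber of $\tau_k$ over a point of $\cX^\lambda$ is the projectivization of a vector space of dimension $(\lambda_1-1-k)_++(\lambda_2-1-k)_+$. The complex $\tau_{k*}\C$ is a sum of shifts of the $\IC_\mu$, so $\ch\tau_{k*}\C$ is tame. Comparing 2.7 with 2.3 and using Proposition 2.2, we obtain
\[
\ch\tau_{k*}\C=L_{m-k}. \tag{3.6}
\]

View $\PP^k$ as the space of binary forms $f=\sum f_iz_0^{k-i}z_1^i$ up to scalars, and define
\[
\iota_k:\PP^k\times Y_k\to Y,\qquad(f,T,[\phi_0,\dots,\phi_k])\mapsto\Big(T,\sum f_i\phi_i\Big)=(T,f\psi).
\]
This map is proper with finite fibers, hence finite. Let $Y_k^\circ\subseteq Y_k$ be the set where $\psi$ vanishes nowhere on $\PP^1$. It is open, since its complement is the image of the analogous proper map $\PP^1\times Y_{k+1}\to Y_k$.

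Every nonzero section of $\cE(-1)$ factors as $f\psi$ with $\psi$ nowhere zero, uniquely up to scalars. So $\mathbb P^k\times Y_k^\circ$ is the full preimage of $\im\iota_k\setminus\im\iota_{k+1}$, and $\iota_k$ maps it homeomorphically onto this set. The sets $\iota_k(\{f\}\times Y_k^\circ)$ partition $Y$, and we call them \emph{leaves}. A complex on $Y$ is \emph{leafwise constant} if its cohomology sheaves are constant on each leaf. This property passes to direct summands.

Let $\cZ$ be the $G$-variety of pairs consisting of a hyperplane $\Pi\supseteq R$ and a linear map $\Pi\to\bV$. Restriction of $T$ to $\Pi$ gives a morphism $Y\to\cZ$.

\begin{stmt}{Proposition 3.1}
Let $\rho:\cW\to Y$ be the base change of a projective $G$-equivariant morphism to $\cZ$. Then $\rho_*\C$ is leafwise constant.
\end{stmt}

\begin{proof}
The stabilizers of points of $\cZ$ are again unit groups of algebras, so equivariant sheaves on $\cZ$ are constant on orbits. By proper base change it suffices to show that each leaf maps into a single orbit.

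Take a point $(T,f\psi)$ with $\deg f=k$ and $\psi$ nowhere zero. Under 3.4, the form $\phi J$ is the section $z_0f\psi$ of $\cE$. Let $\cF$ be the cokernel of $z_0f\psi:\cO\to\cE$. Since $H^0(\cO(-1))=H^1(\cO(-1))=H^1(\cO)=0$, the transposes of $J|_\Pi$ and $T|_\Pi$ are the multiplications
\[
z_0,\ z_1:\ H^0(\cF(-1))\longrightarrow H^0(\cF).
\]
The bundle $\cE$ has rank $2$ and degree $n-2$, so the cokernel of $\psi:\cO(k+1)\to\cE$ is $\cO(n-3-k)$. Thus $\cF$ is an extension of this line bundle by the torsion sheaf $\cO(k+1)/z_0f\cO$. Such an extension splits. Hence $\cF$, and with it the pair $(J|_\Pi,T|_\Pi)$, depends up to isomorphism only on $f$.

So for two points of one leaf there are isomorphisms $g':\Pi_1\to\Pi_2$ and $g'':\bV\to\bV$ with $Jg'=g''J$ and $T_2g'=g''T_1$ on $\Pi_1$. Pick $v\notin\Pi_1$, and extend $g'$ to $V$ by sending $v$ to a lift of $g''Jv$. The extension is injective on $R$, preserves $R$, and induces $g''$ on $\bV$. It is therefore an element of $G$, and it carries $(\Pi_1,T_1|_{\Pi_1})$ to $(\Pi_2,T_2|_{\Pi_2})$.
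\end{proof}

\begin{stmt}{Proposition 3.2}
If $\cS$ is a leafwise constant simple sheaf on $Y$, then $\tau_{0*}\cS\cong\Gamma\otimes\tau_{k*}\C[\dim Y_k]$ for some $k$ and some Lefschetz space $\Gamma$.
\end{stmt}

\begin{proof}
Let $\Sigma$ be the support of $\cS$, which is closed and irreducible. Take $k$ maximal with $\Sigma\subseteq\im\iota_k$. Then $\Sigma\setminus\im\iota_{k+1}$ is dense in $\Sigma$. The points where $\cS$ has a nonzero stalk form a union of leaves which is dense in $\Sigma$. Consequently
\[
\Sigma\setminus\im\iota_{k+1}=\iota_k(\Sigma'\times Y_k^\circ)
\]
for a closed irreducible $\Sigma'\subseteq\PP^k$.

On a smooth dense open set $\Omega\subseteq\Sigma'\times Y_k^\circ$, the complex $\iota_k^*\cS$ is a shifted irreducible local system $\mathcal L$. By generic topological triviality \cite[Corollaire 5.1]{Ve}, we may shrink $\Omega$ so that it is a fiber bundle over a smooth open set $\Omega'\subseteq\Sigma'$. The fibers are open in $Y_k$, hence connected, and $\mathcal L$ is constant on them. By the homotopy sequence of the bundle, $\mathcal L$ is pulled back from an irreducible local system on $\Omega'$. Let $\cG$ be the corresponding simple perverse sheaf on $\PP^k$. It is of geometric origin, because its local system is generically the restriction of $\mathcal L$ to a slice $\Sigma'\times\{\text{point}\}$.

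As $Y_k$ is smooth, $\cG\boxtimes\C[\dim Y_k]$ is the intersection complex of $\mathcal L$ on $\Sigma'\times Y_k$. On this variety $\iota_k$ is finite, and it is a homeomorphism over a dense open subset of $\Sigma$. Finite direct images preserve intersection complexes, so
\[
\cS\cong\iota_{k*}\big(\cG\boxtimes\C[\dim Y_k]\big).
\]
The map $\tau_0\iota_k$ is the projection to $Y_k$ followed by $\tau_k$. The claim follows with $\Gamma=H^*(\PP^k,\cG)$, which is Lefschetz by Theorem 2.1.
\end{proof}

\begin{stmt}{Proposition 3.3}
Let $\rho:\cW\to Y$ be projective, and let $\cS$ be a simple sheaf on $\cW$ such that $\rho_*\cS$ is leafwise constant. Let $d$ be an integer such that the stalks of $\cK=(\tau_0\rho)_*\cS[-m^2-m-d]$ lie in even nonnegative degrees. Then
\[
\ch\cK=\beta_1L_1+\cdots+\beta_{\ell-1}L_{\ell-1}+\beta_\ell E_\ell,
\]
with $\beta_j\in\Uni(d-2j+1)$ for $j<\ell$ and $\beta_\ell\in\Uni(d-m)$.
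\end{stmt}

\begin{proof}
Apply Theorem 2.1 to $\rho$, and Proposition 3.2 to each simple summand. In view of 3.5, we get Lefschetz spaces $\Gamma_j$ with
\[
\cK\cong\bigoplus_{j=1}^m\Gamma_j[2j-1-d]\otimes(\tau_{m-j})_*\C .
\]
Each $\tau_{m-j}$ has a nonempty fiber, so $\Gamma_j[2j-1-d]$ is a summand of a stalk of $\cK$. Its Poincar\'e polynomial $c_j$ therefore lies in $\Uni(d-2j+1)$, and 3.6 gives $\ch\cK=\sum_jc_jL_j$.

For $j\ge\ell$ we have $m-j<\ell$, and we rewrite $c_jL_j$ by means of 2.4, recalling that $L_0=0$. This adds $[2j-m]c_j\in\Uni(d-m)$ to the coefficient of $E_\ell$. It adds $q^{2j-m}c_j\in\Uni(d-2(m-j)+1)$ to the coefficient of $L_{m-j}$.
\end{proof}

\begin{proof}[Proof of Theorem 1.1]
If $\cX_W$ is empty, then $Q_W=0$. Otherwise let $\rho:\cX_W\to Y$ send $(T,F)$ to the point given by $T$ and the hyperplane $F_{n-1}$. The condition $TF_j\subseteq JF_{h(j)}$ is vacuous for $j=n$, so the equations of $\cX_W$ involve only the restriction of $T$ to $F_{n-1}$. Thus Proposition 3.1 applies to $\rho$. Now use Proposition 3.3 with $\cS=\C[\dim\cX_W]$ and $d=d(W)$. Here $\cK=\pi_{W*}\C$, whose stalks lie in even nonnegative degrees, and $\ch\cK=Q_W$. The converse part is contained in Proposition 2.3.
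\end{proof}

\section{From schedules to parking functions: Schur positivity and open problems}

Fix a composition $\mathbf n=(n_0,\dots,n_k)$ of $n$ with $n_0=r$. It will record the number of dominoes in each diagonal. Let $\cX_{\mathbf n}$ be the variety of pairs $(T,U)$, where $T\in\cX$ and
\[
R=U_0\subset\cdots\subset U_k=V,\qquad\dim U_a/U_{a-1}=n_a,\qquad TU_a\subseteq JU_{a+1}\quad(a<k),
\]
with $U_{-1}=0$. Let $\pi:\cX_{\mathbf n}\to\cX$ be the projection. Write $\overline U_a=U_a/U_{a-1}$. Then $T$ induces maps $T_a:\overline U_a\to\overline U_{a+1}$.

Let $M$ be a multiset with $m_{c,a}$ copies of the domino $(c,a)$, where $\sum_cm_{c,a}=n_a$. Let $\cX_M$ parametrize a point of $\cX_{\mathbf n}$ together with a decreasing filtration $\overline U_a=\overline F_a^1\supseteq\overline F_a^2\supseteq\cdots$ for each $a$, such that
\[
\dim\overline F^c_a/\overline F^{c+1}_a=m_{c,a},\qquad\qquad T_a\overline F^c_a\subseteq\overline F^{c+1}_{a+1}.
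\]
Let $f_M:\cX_M\to\cX_{\mathbf n}$ be the projection, which is projective.

\begin{stmt}{Proposition 4.1}
The variety $\cX_M$ is smooth, and $(\pi f_M)_*\C$ is a direct sum of complexes $\IC_\mu[-2i]$ with $i\ge0$. Moreover
\[
\ch(\pi f_M)_*\C=\sum_{PF}q^{\dinv(PF)}y^{p(PF)}, \tag{4.1}
\]
where the sum is over the parking functions whose multiset of dominoes is $M$.
\end{stmt}

\begin{proof}
A point of $\cX_{W(M)}$ is a point of $\cX_M$ together with a complete flag in each $\overline F^c_a/\overline F^{c+1}_a$. So $\cX_{W(M)}\to\cX_M$ is a tower of projective bundles, and $\cX_M$ is smooth. Also, $\pi_{W(M)*}\C$ is the tensor product of $(\pi f_M)_*\C$ with a graded space whose Poincar\'e polynomial is $\prod[m_{c,a}]!$. In particular $(\pi f_M)_*\C$ is a summand of 3.1, which gives the second claim.

An admissible permutation for $W(M)$ is a parking function made from $M$, together with an ordering of the copies of each domino. Its inversions are those counted by $\dinv$ and those among equal dominoes. Hence $Q_{W(M)}$ is $\prod[m_{c,a}]!$ times the right side of 4.1, and 4.1 follows from 2.6.
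\end{proof}

For $r=2$, one reads off from 1.4 that the coefficients of a tame polynomial $\sum_j\alpha_jE_j$ satisfy
\[
A_{n-j,j}-qA_{n-j-1,j+1}=q^j\alpha_j\qquad(1\le j<\ell). \tag{4.2}
\]

Suppose now that the cars of $PF$ are $1,\dots,n$. Let $\ides(PF)$ be the set of $i$ such that $i+1$ lies in a higher diagonal than $i$, or in the same diagonal and to its right. This set indexes the fundamental quasisymmetric function attached to $PF$.

\begin{stmt}{Theorem 4.1}
Prescribe the diagonal of each of the cars $1,\dots,n$, and prescribe $\ides(PF)$. The sum of $q^{\dinv(PF)}y^{p(PF)}$ over the resulting parking functions is an $\N[q]$-combination of the $E_\mu$.
\end{stmt}

For $r=2$, by 4.2, this gives the positivity conjectured in \cite[4.29, 4.30]{GHX} for $a>b$. For $a\le b$, relation 1.3 shows that the expression considered there is the negative of one of these.

\begin{proof}
Group the cars into maximal strings of consecutive integers lying in one diagonal. Replace each car by the least member of its string, obtaining a multiset $M$. As in Hicks's factorization \cite[Theorem 4.1]{GHX}, a parking function with the prescribed diagonals amounts to a parking function made from $M$ and an ordering of each string. The statistic $\dinv$ is a sum of contributions from these two pieces of data, and $\ides$ depends only on the orderings. So our sum is 4.1 times an element of $\N[q]$.
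\end{proof}

To pass to Schur functions we use Springer theory. Let $\nu$ be a partition of $n$ and put $D_\nu=\sum_{c<c'}\nu_c\nu_{c'}$. Let $\mathcal N_\nu$ be the variety of pairs $(\xi,F)$ with
\[
\xi\in\operatorname{End}V,\qquad V=F^1\supseteq F^2\supseteq\cdots,\qquad\dim F^c/F^{c+1}=\nu_c,\qquad\xi F^c\subseteq F^{c+1},
\]
and let $g_\nu(\xi,F)=\xi$. Let $\mathcal I_\lambda$ be the perverse intersection complex of the closure of the nilpotent orbit of Jordan type $\lambda'$. By \cite{BM},
\[
g_{\nu*}\C[2D_\nu]\cong\bigoplus_{\lambda\vdash n}\mathcal I_\lambda^{\oplus K_{\lambda\nu}}, \tag{4.3}
\]
where the $K_{\lambda\nu}$ are the Kostka numbers.

Let $\mathcal Y$ be the variety of triples $(T,U,\xi)$, where $(T,U)\in\cX_{\mathbf n}$ and $\xi\in\operatorname{End}V$ satisfies $\xi U_a\subseteq U_{a+1}$ and induces $T_a$ for each $a<k$. Let $\cK_\lambda$ be the complex on $\cX_{\mathbf n}$ obtained by pulling $\mathcal I_\lambda$ back to $\mathcal Y$ and taking the direct image with compact supports. The next proof follows Lusztig's treatment of his restriction functor \cite[\S4]{Lu}.

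\begin{stmt}{Proposition 4.2}
We have
\[
\bigoplus_\lambda\cK_\lambda^{\oplus K_{\lambda\nu}}\cong\bigoplus_Mf_{M*}\C, \tag{4.4}
\]
where $M$ runs over the multisets with $n_a$ dominoes in diagonal $a$ and $\nu_c$ dominoes with car $c$.
\end{stmt}

\begin{proof}
Let $\mathcal Y_\nu$ be the fiber product of $\mathcal Y$ and $\mathcal N_\nu$ over $\operatorname{End}V$, with projection $f:\mathcal Y_\nu\to\cX_{\mathbf n}$. By 4.3 and base change, the left side of 4.4 is $f_!\C[2D_\nu]$.

The filtration $F$ induces a filtration on each $\overline U_a$. The dimensions of the graded pieces define a multiset $M$, which is the relative position of $F$ and $U$. This stratifies $\mathcal Y_\nu$, and the stratum of $M$ maps to $\cX_M$.

We claim that this map is a composite of two bundles of affine spaces, of total rank $D_\nu$. Use a basis adapted to both $F$ and $U$, indexed by the dominoes of $M$, and consider the pairs of dominoes $(c,a),(c',a')$ with $c<c'$. The filtrations $F$ that induce given filtrations on the $\overline U_a$ form an orbit of the unipotent radical of the stabilizer of $U$. This orbit is an affine space, with one coordinate for each pair with $a<a'$. Once $F$ is chosen, the only possible entries of $\xi$ go from $(c,a)$ to $(c',a')$. Such an entry is zero if $a'>a+1$, is prescribed by $T_a$ if $a'=a+1$, and is free if $a'\le a$. So each of the $D_\nu$ pairs supplies exactly one coordinate, as claimed.

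It follows that $f_!\C[2D_\nu]$ is an iterated extension of the complexes $f_{M*}\C$. Since $\cX_M$ is smooth and $f_M$ is projective, these complexes, with their common Tate twist, underlie pure complexes of Hodge modules of one weight. There are no nonzero morphisms of degree one between such complexes \cite[\S4.5]{Sa}. So the extensions split.
\end{proof}

\begin{proof}[Proof of Theorem 1.3]
Apply $\ch\pi_*$ to 4.4, multiply by $t^{\sum an_a}$, and sum over $\mathbf n$. By 4.1 and 1.2, the right side becomes the coefficient of $x_1^{\nu_1}x_2^{\nu_2}\cdots$ in $\sum_p\nabla C_p\,y^p$. The Kostka matrix is invertible, so 1.7 gives
\[
\sum_{\mu\in\mathcal P}\langle\nabla B_\mu,s_\lambda\rangle\,E_\mu=\sum_{\mathbf n}t^{\sum an_a}\ch\pi_*\cK_\lambda. \tag{4.5}
\]
Take $\nu=\lambda$ in 4.4. By Proposition 4.1 and the Krull--Schmidt property, $\pi_*\cK_\lambda$ is a sum of complexes $\IC_\mu[-2i]$ with $i\ge0$. Together with 4.5, this proves (a).

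For (b) let $r=2$ and $n=a+b$. From 1.7, 4.2 and the identity
\[
C_{(n-j,j)}-qC_{(n-j-1,j+1)}=(-1/q)^{n-3}s_{n-j-1,j+1}\qquad(1\le j<\ell)
\]
of \cite[Proposition 4.1]{GHX}, we get $B_{(n-j,j)}=q^{-j}(-1/q)^{n-3}s_{n-j-1,j+1}$. Expand the left side of 4.5 in the basis $L_1,\dots,L_{\ell-1},E_\ell$. By 1.6, the coefficient of $L_{b-1}$ is
\[
q^{1-b}(-1/q)^{n-3}\big\langle\nabla(s_{a,b}-s_{a-1,b+1}),s_\lambda\big\rangle .
\]
So it suffices to show that each $\ch\pi_*\cK_\lambda$ has coordinates in $\N[q]$ in this basis.

By 4.4 and Theorem 2.1, $\cK_\lambda$ is a sum of shifted simple sheaves $\cS$, each a summand of some $f_{M*}\C$. Fix one of them, and let $\beta\in\mathbb Z[q]$ be a coordinate of $\ch\pi_*\cS$. Put $e=n_k$. Let $\sigma:\cW\to\cX_{\mathbf n}$ be the $\PP^{e-1}$-bundle of hyperplanes $\Pi\supseteq U_{k-1}$, and let $\rho:\cW\to Y$ retain $T$ and $\Pi$.

The equations of $\cX_M$ involve only the restriction of $T$ to $U_{k-1}$. By Proposition 3.1, $\rho_*\sigma^*f_{M*}\C$ is therefore leafwise constant, and so is its summand $\rho_*\sigma^*\cS$. The complex $\sigma^*\cS$ is a shifted simple sheaf. Its direct image on $\cX$ is $\pi_*\cS\otimes H^*(\PP^{e-1})$, whose stalks lie in even nonnegative degrees. Proposition 3.3 now gives $[e]\beta\in\Uni(d)$ for some $d$.

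Hence $(1-q^e)\beta=(1-q)[e]\beta$ has nonnegative coefficients in degrees at most $d/2$. Multiplying by $1+q^e+q^{2e}+\cdots$, we see that the same is true of $\beta$. But $\beta$ is symmetric about $(d-e+1)/2\le d/2$. Thus $\beta\in\N[q]$.
\end{proof}

We end with three questions that our methods do not answer.

\begin{stmt}{Problem I}
Find sets of parking functions whose $\dinv$ enumerators are, up to powers of $q$, the polynomials $\beta_j$ of Theorem 1.1 and $\alpha^W_\mu$ of Theorem 1.2.
\end{stmt}

Theorem 1.1 is sharp, but we make no such claim for Theorem 1.2.

\begin{stmt}{Problem II}
For $r\ge3$ and real $q>0$, determine the extreme rays of the cone spanned by the polynomials $Q_W$.
\end{stmt}

A positive answer to the last question would make the signed Schur positivity of $\nabla s_\lambda$ a consequence of Theorem 1.3(a).

\begin{stmt}{Problem III}
Is every Schur function, up to sign, an $\N[q,q^{-1}]$-combination of the $B_\mu$?
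\end{stmt}

\end{document}
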